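\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\dd}{\partial}
\newcommand{\bd}{\bar\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\begin{center}
{\LARGE On the Closure of the Algebro-Geometric Magnetic Fields for the 2D Pauli Operator (spin 1/2)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grinevich, Mironov and Novikov constructed periodic algebro-geometric Pauli operators of genus one with one quantum of magnetic flux. They conjectured that these fields approximate every periodic field with the same flux. We show that this is false in the uniform norm and true in $L^p$ for every $p<\infty$. For flux one and every genus $g\ge1$ we find the exact closure of the algebro-geometric fields in each $C^m$, $0\le m\le\infty$. {\bf They are dense if and only if $m<2g-2$.} For every positive integer flux the fields of genus $g$ are dense in $C^{g-2}$, so the algebro-geometric fields of all genera are dense in $C^\infty$. Almost periodic fields are approximated as well. The main step is a completeness theorem for products of Baker--Akhiezer functions.
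\end{abstract}

\section{Introduction. Magnetic Pauli Operator and the approximation problem}

The purely magnetic 2D Pauli operator is the direct sum $L_+\oplus L_-$, where
$$
L_\pm=-(\dd_x-i\Phi_y)^2-(\dd_y+i\Phi_x)^2\pm B,\qquad B=\Delta\Phi .
$$
We put $z=x+iy$, $\dd=\dd/\dd z$ and $\tilde c=e^{2\Phi}$, so that $B=2\dd\bd\ln\tilde c$. The flux of a periodic field is $\frac1{2\pi}\iint_{\rm cell}B\,dxdy$. Changing the sign of $B$ interchanges the spin sectors, so we consider positive flux only.

The ground states were found in \cite{AC} for decaying fields and in \cite{DN} for periodic fields with integer flux. Grinevich, Mironov and Novikov \cite{GMN} (see also the survey \cite{GMN2}) found algebro-geometric (AG) inverse spectral data for this operator. The data consist of two conjugate curves of genus $g$ crossing at finitely many points. For $g=0$ one obtains all positive trigonometric polynomials $\tilde c$, and these are dense in the case of zero flux. For $g=1$ the field has Aharonov--Bohm $\delta$-terms, and their removal leaves a smooth field. Proposition 3 of \cite{GMN} gives such periodic fields with flux one. It is followed by the {\bf conjecture that these AG fields approximate every nonsingular periodic field with flux one}. No topology is specified there. For potential Schr\"odinger operators the density of AG operators is a theorem of Krichever \cite{K2}. We know of no density theorem for AG fields with nonzero flux.

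Fix any lattice $\Lambda\subset\bC$. Let $\cB_N$ be the set of smooth real $\Lambda$-periodic fields with flux $N$. Let $\cA_{g,N}\subset\cB_N$ consist of the AG fields of genus $g$, defined in Section 2. All closures are taken inside $\cB_N$. For a field $B$ and a point $z_0$ define a Hermitian matrix $M$ by the formal identity
\begin{equation}\label{M}
1+\sum_{i,j\ge1}M_{ij}w^i\bar w^j=
\exp\sum_{i,j\ge1}\frac{\dd^{i-1}\bd^{j-1}B(z_0)}{2\,i!\,j!}\,w^i\bar w^j .
\end{equation}
This is the matrix that Calabi \cite{Ca} attached to the diastasis of a K\"ahler metric. The entry $M_{ij}$ is a polynomial in the derivatives of $B$ of order at most $i+j-2$.

\begin{theorem}\label{T1}
Let $g\ge1$ and $0\le m\le\infty$. A field $B\in\cB_1$ lies in the $C^m$-closure of $\cA_{g,1}$ if and only if at some point of the plane
\begin{equation}\label{rank}
\operatorname{rank}\,(M_{ij})_{1\le i\le g,\ 1\le j\le m+2-g}<g .
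\end{equation}
In particular, $\cA_{g,1}$ is dense in $C^m$ if and only if $m<2g-2$. It is dense in the Sobolev norm $W^{2g-2,p}$ for every $p<\infty$.
\end{theorem}

An empty matrix has rank zero. For $m<2g-2$ there are fewer than $g$ columns, so (\ref{rank}) always holds. For a constant field, $M$ is diagonal with entries $(B/2)^i/i!$, so (\ref{rank}) fails when $m\ge2g-2$.

{\bf Example 1.} For $g=1$ the uniform closure consists of the fields that vanish somewhere, and the $L^p$-closure is all of $\cB_1$. This settles the conjecture in these topologies. The negative answer holds for any subclass of the genus one fields. The positive answer uses the whole class, and not only the particular intersection points listed in Proposition 3 of \cite{GMN}.

{\bf Example 2.} For $g=2$ every field is a $C^1$-limit. The $C^2$-limits are the fields for which $4B^3+B\Delta B-|\nabla B|^2$ has a zero.

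\begin{theorem}\label{T2}
Let $N\ge1$ and $g\ge1$ be integers. Then $\cA_{g,N}$ is dense in $\cB_N$
\begin{itemize}
\item[a)] in $W^{g-2+[g/N],\,p}$ for every $p<\infty$, if $g\ge N$;
\item[b)] in $W^{g-1,2}$, and in $C^{g-2}$ if $g\ge2$.
\end{itemize}
It is not dense in $C^{2g-2}$. The union $\bigcup_g\cA_{g,N}$ is dense in $C^\infty$.
\end{theorem}

\begin{theorem}\label{T3}
Let a real field $B$ and all its derivatives be Bohr almost periodic, and let the mean value of $B$ be positive. For every $g\ge2$ it is a limit of AG fields of genus $g$, uniformly on the plane together with the derivatives of order at most $g-2$.
\end{theorem}

Theorem \ref{T3} covers periodic fields with irrational flux. For $N\ge2$ we do not determine the exact threshold in $C^m$ between the bounds of Theorem \ref{T2}.

Our curves are tangential covers of an elliptic curve, which go back to Krichever \cite{K1} and Treibich--Verdier \cite{TV}. We describe their Baker--Akhiezer functions by a linear condition on derivatives at a point, as Wilson \cite{W} did for rational curves. The completeness proof uses a division argument of Max Noether's $AF+BG$ type. Its growth estimate is of the kind used for the von Neumann lattice of coherent states \cite{BBGK,P}.

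\section{Algebro-Geometric fields. The inverse spectral data and an obstruction}

Let $\Gamma$ be a compact nonsingular curve of genus $g\ge1$, with a point $\infty$ and a local parameter $1/k$ at it. Let $D$ be an effective divisor of degree $g$ with $h^0(D-\infty)=0$. The Baker--Akhiezer function $\psi(\xi,z)$ is meromorphic in $\xi\in\Gamma\setminus\infty$, has poles bounded by $D$, and equals $e^{kz}(1+O(1/k))$ near $\infty$. In particular $\psi(\xi,0)=1$.

Take distinct points $\xi_1,\dots,\xi_l$ outside $D$ and $\infty$, an involution $j\mapsto j'$ of the indices, and nonzero numbers $\alpha_j$ with $\alpha_{j'}=\bar\alpha_j$ and $\sum\alpha_j=1$. Put
\begin{equation}\label{c}
c(z)=\sum_{j}\alpha_j\,\psi(\xi_j,z)\,\ov{\psi(\xi_{j'},z)} .
\end{equation}

{\bf Definition.} Suppose that $c=\tilde c/|t|^2$, where $t(z)$ is meromorphic and $\tilde c$ is smooth and positive on the whole plane. Then $B=2\dd\bd\ln\tilde c$, and every translate of it, is called an {\bf AG field of genus $g$}. The factor $|t|^2$ carries the Aharonov--Bohm terms.

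\medskip
Let us check that (\ref{c}) is the function $c$ of \cite[Section 2]{GMN}. There $\Gamma''=\Gamma$, the curve $\Gamma'$ is its mirror copy, and $\xi_j$ is glued to $\bar\xi_{j'}$. The function $\psi'$ on $\Gamma'$ has poles in a divisor $D'$ of degree $g+l-1$. It agrees with $\psi$ at the intersection points and behaves like $c\,e^{-\bar k\bar z}$ at infinity. The self-adjointness condition provides a form $\omega$ on $\Gamma'$ with zeros $D'+\bar D$ and simple poles at infinity and at the intersection points. Normalize its residue at infinity to be $-1$, and let $\alpha_j$ be its residue at $\bar\xi_{j'}$. The matching of residues on the two components means that $\alpha_{j'}=\bar\alpha_j$. The residue theorem for $\psi'\bar\psi\,\omega$ gives (\ref{c}).

Conversely, let the $\alpha_j$ be given, and let $K$ be the canonical class. Since $h^0(K-D)=0$, there is a unique form $\omega$ with these residues that vanishes on $\bar D$. Its remaining zeros define $D'$. The function $\psi'$ is then well defined, because $h^0(D'-\sum\bar\xi_j)=h^0(K+\infty-D)=0$.

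\medskip
We shall use two elementary remarks.

{\bf Remark 1.} Let $\cL$ be a line bundle of degree $g$ on $\Gamma$. Suppose that for each $i\ge0$ it has a section with a pole of exact order $i$ at $\infty$ and no other poles. By Riemann--Roch, $h^0(\cL+r\infty)=r+1$ for $r\ge g-1$. So these sections span all sections with poles only at $\infty$, and $h^0(\cL-\infty)=0$.

{\bf Remark 2.} Multiplication of $\tilde c$ by $|h|^2$, where $h$ is a power series in $z-z_0$ with $h(z_0)\ne0$, acts on the matrix $(\dd^i\bd^j\tilde c(z_0))$ by invertible triangular transformations. A suitable $h$ turns the Taylor series of $\tilde c$ into (\ref{M}). Hence for every $J\le\infty$
$$
\operatorname{rank}\,(\dd^i\bd^j\tilde c(z_0))_{0\le i\le g,\ 0\le j\le J}
=1+\operatorname{rank}\,(M_{ij})_{1\le i\le g,\ 1\le j\le J}.
$$

\begin{proposition}\label{obs}
Every AG field of genus $g$, periodic or not, has a point at which the first $g$ rows of $M$ are linearly dependent.
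\end{proposition}

\begin{proof}
Let $\cL_z$ be the line bundle of degree $g$ whose sections have poles bounded by $D$ and equal $e^{kz}$ times a holomorphic function near $\infty$. We use two classical facts about the Riemann theta function of $\Gamma$ (see \cite{D}). There are vectors $U\neq0$ and $Z$, with $\theta(Z)\ne0$, such that:
\begin{itemize}
\item $\theta(Uz+Z)\psi(\cdot,z)$ is a family of sections of $\cL_z$ that is entire in $z$;
\item $\theta(Uz+Z)=0$ if and only if $h^0(\cL_z-\infty)>0$.
\end{itemize}

{\it Step 1. The function $\theta(Uz+Z)$ has a zero.} Let $\tau$ be the period matrix. The function $\rho(v)=|\theta(v)|\exp(-\pi\,{\rm Im}\,v^T({\rm Im}\,\tau)^{-1}{\rm Im}\,v)$ is continuous on the Jacobian, hence bounded. If $\theta(Uz+Z)$ had no zeros, it would therefore be the exponential of a polynomial of degree at most two. Then $\ln\rho(Uz+Z)$ would be a real quadratic polynomial with negative Laplacian. So $\rho(Uz+Z)$ would tend to zero along some ray from $z=0$. This is impossible, since a linear flow on a torus returns arbitrarily close to its initial point, and $\rho(Z)>0$.

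{\it Step 2. A linear relation.} Let $z_0$ be such a zero. Let $\mu\ge0$ be the least integer for which $\varphi=(z-z_0)^\mu\psi$ is holomorphic in $z$ at $z_0$. If $\mu=0$, Remark 1 applies to the sections $\dd^i\psi(\cdot,z_0)$ and gives $h^0(\cL_{z_0}-\infty)=0$, a contradiction. So $\mu\ge1$.

Near $\infty$ we have $\varphi=e^{kz}((z-z_0)^\mu+O(1/k))$. Hence $\dd^i\varphi(\cdot,z_0)$ is a section of $\cL_{z_0}+(i-1)\infty$. The $g+1$ sections with $0\le i\le g$ all lie in $H^0(\cL_{z_0}+(g-1)\infty)$, which has dimension $g$. So there is a nonzero polynomial $P$ of degree at most $g$ with
$$
P(\dd)\varphi(\xi,z_0)=0\qquad\text{for all }\xi .
$$

{\it Step 3. Passage to the field.} Near $z_0$ put
$$
c_0=|z-z_0|^{2\mu}c=\sum_j\alpha_j\varphi(\xi_j,z)\ov{\varphi(\xi_{j'},z)} .
$$
Then $P(\dd)\bd^jc_0(z_0)=0$ for all $j$. Also $c_0=|h|^2\tilde c$ with $h$ meromorphic, and $h$ is holomorphic because $c_0$ is bounded. If $h(z_0)\ne0$, Remark 2 finishes the proof.

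Suppose $h(z_0)=0$. Then $\bd^jc_0(z_0)=0$ for all $j$, so
$$
\sum_j\alpha_j\varphi(\xi_j,z_0)\ov{\varphi(\xi_{j'},z)}\equiv0 .
$$
The functions $\psi(\xi_j,\cdot)$ are linearly independent. Indeed, by Remark 1 the functions $\dd^i\psi(\cdot,0)$ span $\bigcup_rH^0(D+r\infty)$, and this space takes arbitrary values at the points $\xi_j$. So the nonzero section $\varphi(\cdot,z_0)$ of $\cL_{z_0}$ vanishes at all the $\xi_j$, which gives $l\le g$. By (\ref{c}), the matrix $(\dd^i\bd^jc(0))$ then has rank at most $g$. Remark 2 applies at the point $0$.
\end{proof}

For $g=1$ this can be seen directly in the formulas of \cite{GMN}. The $z$-derivative of $e^{-z\zeta(R)}\sigma(z+R)$ vanishes at $z=0$ for every $R$, and therefore $B(0)=0$.

\section{Curves of genus $g$ with one Aharonov--Bohm singularity per cell}

\subsection{The curves}

Fix a lattice $\Lambda_0$ whose cell has area $\pi$, and let $\sigma$ be its Weierstrass function. By the Legendre relation there is a constant $\kappa$ such that $\vt(z)=\sigma(z)e^{\kappa z^2}$ satisfies
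\begin{equation}\label{theta}
\vt(z+\gamma)=\varepsilon(\gamma)\,e^{\bar\gamma z+|\gamma|^2/2}\,\vt(z),
\qquad\gamma\in\Lambda_0,\quad\varepsilon(\gamma)=\pm1 .
\end{equation}
Put $\vt^*(w)=\ov{\vt(\bar w)}$. Differentiation of (\ref{theta}) gives
\begin{equation}\label{upper}
|\vt^{(j)}(z)|\le C_j(1+|z|)^je^{|z|^2/2}.
\end{equation}
Outside small discs of a fixed radius around the lattice points it also gives
\begin{equation}\label{lower}
|\vt(z)|\ge C^{-1}e^{|z|^2/2},\qquad
\vt^{(j)}(z)/\vt(z)=\bar z^j+O((1+|z|)^{j-1}).
\end{equation}

For $\xi=(R,S)\in\bC^2$ put
$$
f_\xi(z)=e^{-Sz}\vt(z+R).
$$
This function obeys (\ref{theta}) with the additional multiplier $e^{\bar\gamma R-\gamma S}$. These multipliers identify the surface $Y=\bC^2/\{(\gamma,\bar\gamma):\gamma\in\Lambda_0\}$ with $(\bC^*)^2$. As a function of $\xi$, $f_\xi(z)$ obeys the law
\begin{equation}\label{law}
H(R+\gamma,S+\bar\gamma)=\varepsilon(\gamma)\,e^{\bar\gamma R+|\gamma|^2/2}H(R,S).
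\end{equation}
For any polynomial $Q$ the same law holds for
$$
G_Q(R,S)=Q(\dd)f_\xi(0)=Q(\dd_R-S)\vt(R).
$$

Let $P=\sum_{i=0}^ga_iX^i$ with $a_g=1$. We call $P$ {\bf regular} if $dG_P\ne0$ wherever $G_P=0$. Almost every $P$ is regular. Indeed, $G_1=\vt$ and $G_X=\vt'-S\vt$ have no common zero. So the derivatives $\dd G_P/\dd a_i=G_{X^i}$, $i<g$, do not all vanish at a zero of $G_P$, and Sard's theorem applies.

\begin{lemma}\label{curve}
Let $P$ be regular.
\begin{itemize}
\item[a)] Adding one point $\infty$ to $\{G_P=0\}\subset Y$ gives a compact connected nonsingular curve $\Gamma_P$ of genus $g$. The function $1/k$, $k=-S$, is a local parameter at $\infty$, and $R=-g/k+O(k^{-2})$ there.
\item[b)] Let $H$ be holomorphic on $\{G_P=0\}\subset\bC^2$ and obey (\ref{law}). If $H$ grows at most polynomially in $k$ on the branch in a), then $H$ is the restriction of some $G_Q$.
\item[c)] For $z_*\notin\Lambda_0$ the function
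$$
\psi(\xi,z)=\frac{f_\xi(z+z_*)\,\vt(z_*)}{f_\xi(z_*)\,\vt(z+z_*)}
$$
is the Baker--Akhiezer function of $\Gamma_P$ for a divisor $D$ of degree $g$ with $h^0(D-\infty)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ run over a cell centred at $0$. We have
$$
k^{-g}G_P=\vt(R)+k^{-1}\bigl(g\vt'(R)+a_{g-1}\vt(R)\bigr)+O(k^{-2}).
$$
So for large $|k|$ there is exactly one zero $R$. It is holomorphic in $1/k$ and equals $-g/k+O(k^{-2})$. Hence one point compactifies the curve. The result is connected, since $(\bC^*)^2$ contains no compact curves. On the branch at $\infty$,
\begin{equation}\label{orders}
G_{X^j}=(j-g)k^{j-1}+O(k^{j-2}),\qquad
\dd_SG_P=-G_{P'}=gk^{g-2}+O(k^{g-3}).
\end{equation}

The projection $\pi:\Gamma_P\to\bC/\Lambda_0$, $\xi\mapsto R$, has degree $g$. Indeed, $G_P$ has degree $g$ in $S$, and $\dd_SG_P\not\equiv0$ on the curve. Functions obeying (\ref{law}) are sections of $\cL=\pi^*{\cal O}(0)$, and $\deg\cL=g$. The form $dR/\dd_SG_P=-dS/\dd_RG_P$ is a section of $K\otimes\cL^{-1}$ without zeros or poles outside $\infty$. By (\ref{orders}) its order at $\infty$ is $g-2$. Thus $\deg K=2g-2$, which proves a).

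For $r\ge g$ the space $H^0(\cL+r\infty)$ has dimension $r+1$. It contains the $r+1$ sections $G_{X^j}$ with $0\le j\le r+1$, $j\ne g$. By (\ref{orders}) these have distinct orders at $\infty$, so they form a basis. This proves b).

The function $\psi$ is single-valued on $\Gamma_P$ by (\ref{law}). It has the required asymptotics, and its poles are bounded by $D=\pi^*(-z_*)$. Remark 1, applied to $\dd^i\psi(\cdot,0)$, gives $h^0(D-\infty)=0$.
\end{proof}

For every $g$ this $\psi$ has just one simple pole in $z$ per cell. So the statement in \cite{GMN} that genus $g>1$ produces more than one flux quantum does not apply to these special divisors.

\subsection{The intersection points}

For $n\in\bC$ let $C^\infty_n$ be the space of smooth functions with
$$
u(z+\gamma)=e^{\bar\gamma n-\gamma\bar n}u(z),\qquad\gamma\in\Lambda_0 .
$$
It depends only on $n$ modulo $\Lambda_0$. Its Fourier basis is $e^{\mu\bar z-\bar\mu z}$, $\mu\in n+\Lambda_0$. Norms on $C_n^\infty$ are taken over a cell.

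Define an antiholomorphic map by $\iota_n(R,S)=(\bar S-n,\bar R-\bar n)$. On $Y$ it depends only on $n$ modulo $\Lambda_0$, and $\iota_{-n}=\iota_n^{-1}$. The products
\begin{equation}\label{e}
e^n_\xi(z)=e^{-|z|^2}f_\xi(z)\ov{f_{\iota_n\xi}(z)}
=e^{-|z|^2-Sz-(R-n)\bar z}\,\vt(z+R)\,\vt^*(\bar z+S-\bar n)
\end{equation}
belong to $C_n^\infty$ and are holomorphic in $\xi$. The conjugate of $e^n_\xi$ is $e^{-n}_{\iota_n\xi}$. Put
$$
G^n_P(\xi)=\ov{G_P(\iota_n\xi)}=\bar P(\dd_S-R+n)\vt^*(S-\bar n),
\qquad \Sigma_n=\{G_P=G_P^n=0\}\subset Y,
$$
where $\bar P$ has the conjugate coefficients. Let $V_n$ be the linear span of the $e^n_\xi$ with $\xi\in\Sigma_n$.

Let $\cN=-\cN$ be a finite subset of $\bC/\Lambda_0$. We call a regular $P$ {\bf $\cN$-generic} if the curves $G_P=0$ and $G^n_P=0$ meet transversally for each $n\in\cN$, and the sets $\Sigma_n$, $n\in\cN$, are pairwise disjoint.

\begin{lemma}\label{generic}
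The $\cN$-generic polynomials are dense among monic polynomials of degree $g$.
\end{lemma}

\begin{proof}
Let $P$ be regular, and put $P_s(X)=P(X-s)$. Then
$$
G_{P_s}(R,S)=G_P(R,S+s),\qquad G^n_{P_s}(R,S)=G^n_P(R+\bar s,S).
$$
In particular $P_s$ is regular. We show that it is $\cN$-generic for almost every $s\in\bC$.

Transversality means that $(\bar s,-s)$ is a regular value of the holomorphic map $(\xi_1,\xi_2)\mapsto\xi_2-\xi_1$ from $\{G_P=0\}\times\{G_P^n=0\}$ to $\bC^2$. Its critical values lie in a countable union of points and locally closed complex curves. Each of these meets the totally real plane $\{(\bar s,-s)\}$ in a null set.

The curve $\{G_P^n=0\}\subset Y$ is irreducible, and along its only end $S\to\bar n$ modulo $\bar\Lambda_0$. So for distinct classes $n,n'$ the equations $G^n_P=G^{n'}_P=0$ have countably many solutions $(R_0,S_0)$. If $\Sigma_n$ and $\Sigma_{n'}$ meet for $P_s$, then $G_P(R_0-\bar s,S_0+s)=0$ for one of these solutions. The left side is a real-analytic function of $s$. It is not identically zero, because $G_P\not\equiv0$ is holomorphic. So its zeros form a null set.
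\end{proof}

\begin{lemma}\label{AG}
Let $P$ be $\cN$-generic, and let $u\in\sum_{n\in\cN}V_n$ be positive. Then $2\dd\bd(|z|^2+\ln u)$ is an AG field of genus $g$.
\end{lemma}

\begin{proof}
The sets $\Sigma_n$ are disjoint. Hence the rule $\xi'=\iota_n\xi$ for $\xi\in\Sigma_n$ defines an involution of their union. The function $\tilde c=e^{|z|^2}u$ is a linear combination of the products $f_\xi\ov{f_{\xi'}}$ over a finite invariant set of points $\xi$. Choose $z_*\notin\Lambda_0$ with $f_\xi(z_*)\ne0$ at all these points. By Lemma \ref{curve}c),
$$
\frac{|\vt(z_*)|^2}{\tilde c(z_*)}\cdot\frac{\tilde c(z+z_*)}{|\vt(z+z_*)|^2}
=\sum_\xi\alpha_\xi\psi(\xi,z)\ov{\psi(\xi',z)},\qquad\sum_\xi\alpha_\xi=1 .
$$
The left side is real, so we may replace $\alpha_\xi$ by $(\alpha_\xi+\bar\alpha_{\xi'})/2$. After zero terms are dropped, the sum has the form (\ref{c}).
\end{proof}

\subsection{Completeness}

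From now on $P$ is $\cN$-generic and $n\in\cN$. The next statement says that the relation $P(\dd)f_\xi(0)=0$ and its conjugate are the only constraints on $V_n$.

\begin{proposition}\label{complete}
Every continuous linear functional $T$ on $C^\infty_n$ that vanishes on $V_n$ has the form
\begin{equation}\label{T}
T(u)=\bigl[A_1(\dd)\bar P(\bd)+P(\dd)A_2(\bd)\bigr]\bigl(e^{|z|^2}u\bigr)\Big|_{z=0},
\end{equation}
where $A_1,A_2$ are polynomials and $\deg A_1<g$.
\end{proposition}

\begin{proof}
Put $F(R,S)=T(e^n_{(R,S+\bar n)})$. This function is entire, and
\begin{equation}\label{Flaw}
F(R+\gamma,S+\bar\gamma)=e^{\bar\gamma R+\gamma S+|\gamma|^2}F(R,S).
\end{equation}
We estimate (\ref{e}) by means of (\ref{upper}). The terms of the exponent that depend on $z$ cancel, and each differentiation in $z$ or $\bar z$ costs a factor $O(1+|R|+|S|)$. Since $T$ has finite order, for some $q$
\begin{equation}\label{Fgrowth}
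|F(R,S)|\le C(1+|R|+|S|)^q\,e^{(|R|^2+|S|^2)/2}.
\end{equation}
Put $P_1(X)=P(X-\bar n)$ and $P_2(X)=\bar P(X+n)$. By assumption $F$ vanishes at the common zeros of $P_1(\dd_R-S)\vt(R)$ and $P_2(\dd_S-R)\vt^*(S)$, and these two curves meet transversally. Lemma \ref{division} of the Appendix gives polynomials $Q_1,Q_2$ with
\begin{align*}
F={}&Q_1(\dd_R-S)\vt(R)\cdot P_2(\dd_S-R)\vt^*(S)\\
&+P_1(\dd_R-S)\vt(R)\cdot Q_2(\dd_S-R)\vt^*(S).
\end{align*}
By (\ref{e}), this says that (\ref{T}) holds for $u=e^n_\xi$ and {\it all} $\xi\in\bC^2$, with $A_1(X)=Q_1(X+\bar n)$ and $A_2(X)=Q_2(X-n)$. Dividing $A_1$ by $P$ and changing $A_2$ accordingly, we get $\deg A_1<g$.

It remains to show that the $e_\xi^n$, $\xi\in\bC^2$, span a dense subspace of $C_n^\infty$. The function $e^n_\xi(z+w)$ is proportional to $e^n_{\xi+(w,\bar w)}(z)$. So the closed span is invariant under translations, and hence contains the Fourier components of its elements. For $\mu\in n+\Lambda_0$, formulas (\ref{theta}) and (\ref{e}) give
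$$
e^n_{(0,\bar\mu)}={\rm const}\cdot e^{\mu\bar z-\bar\mu z}\,|\vt(z)|^2e^{-|z|^2},\qquad{\rm const}\ne0 .
$$
The periodic function $|\vt|^2e^{-|z|^2}$ has positive mean. So the closed span contains every $e^{\mu\bar z-\bar\mu z}$.
\end{proof}

Write $C_{ij}(u)=\dd^i\bd^j(e^{|z|^2}u)(0)$, and consider the conditions
\begin{equation}\label{E}
\sum_{i=0}^ga_iC_{ij}(u)=0,\qquad\sum_{i=0}^g\bar a_iC_{ji}(u)=0 .
\end{equation}
For real $u$ the matrix $C_{ij}(u)$ is Hermitian, and the two conditions are equivalent.

\begin{corollary}
\begin{itemize}
\item[a)] If $u\in C_n^\infty$ satisfies (\ref{E}) for $0\le j\le J$, then $u$ is a limit of elements of $V_n$ in $W^{g+J+1,p}$ for every $p<\infty$. In particular it is such a limit in $C^{g+J}$.
\item[b)] $V_n$ is dense in $C_n^\infty$ in the norm of $W^{g+1,2}$. For $g\ge2$ it is also dense in the norm
$$
\|u\|_*=\|u\|_{C^{g-1}}+\|\dd\bd u\|_{C^{g-2}}.
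$$
\end{itemize}
\end{corollary}

\begin{proof}
We use the Hahn--Banach theorem. Let $T\ne0$ vanish on $V_n$ and be continuous in the norm under consideration. It has the form (\ref{T}). Since $\deg A_1<g$, the leading monomials of the two summands in (\ref{T}) are different. So $T$ has order $d=g+\max(\deg A_1,\deg A_2)$.

A function $v$ supported near $0$ determines an element of $C_n^\infty$ that equals $e^{-|z|^2}v$ on the central cell. In each of our norms this element is bounded by a constant times the norm of $v$. Fix a smooth cutoff $\eta$ supported in a small disc $|z|\le r$ and equal to $1$ for $|z|\le r/2$.

Let $\dd^i\bd^j$, $i+j=d$, be a monomial that occurs in $T$. On $v=z^i\bar z^j\eta(z/\epsilon)$ the functional $T$ takes a nonzero value independent of $\epsilon$. The norm of $v$ is $O(\epsilon^{d-q+2/p})$ in $W^{q,p}$ and $O(\epsilon^{d-q})$ in $C^q$, for $q\le d$.

In case a) it follows that $d\le g+J$. Hence $\deg A_1,\deg A_2\le J$, and $T(u)=0$ by (\ref{E}).

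In case b) it follows that $d=g$. So $T$ contains $\dd^g$ or $\bd^g$; by symmetry suppose that it contains $\dd^g$. Take
$$
v=\frac1L\sum_{\nu=1}^Lv_\nu,\qquad v_\nu=z^g\eta(2^\nu z).
$$
The value of $T$ on $v$ is nonzero and independent of $L$. The norms of $v_\nu$ in $C^{g-1}$ and in $W^{g,2}$ are $O(2^{-\nu})$. The function $\dd\bd v_\nu$ and the derivatives of $v_\nu$ of order $g+1$ are supported in the annulus $r/2\le2^\nu|z|\le r$. They are bounded uniformly in $\nu$, in $C^{g-2}$ and in $L^2$ respectively. These annuli do not overlap. So $\|v\|_*=O(L^{-1})$ and $\|v\|_{W^{g+1,2}}=O(L^{-1/2})$, a contradiction.
\end{proof}

\section{Approximation of periodic and almost periodic fields}

Rescale $z$ so that the mean value of $B$ is $2$. A field $B\in\cB_N$ then has the form
$$
B=2\dd\bd(|z|^2+\ln u),
$$
where $u$ is smooth, positive and $\Lambda$-periodic. The cell of $\Lambda$ has area $N\pi$. Choose a lattice $\Lambda_0\supset\Lambda$ of index $N$. Let $\cN$ consist of the $N$ classes $n$ for which the functions in $C_n^\infty$ are $\Lambda$-periodic. Then
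\begin{equation}\label{split}
u=\sum_{n\in\cN}u_n,\qquad
u_n(z)=\frac1N\sum_{\lambda\in\Lambda_0/\Lambda}e^{\lambda\bar n-\bar\lambda n}u(z+\lambda)\in C_n^\infty .
\end{equation}

The space $\sum_nV_n$ is closed under complex conjugation. So if $u$ is a limit of its elements, it is a limit of real ones. All our norms dominate the uniform norm, so these approximants are eventually positive. By Lemma \ref{AG} they define fields in $\cA_{g,N}$.

The map $u\mapsto\dd\bd\ln u$ is continuous on positive functions from $C^{m+2}$ to $C^m$, and from $W^{m+2,p}$ to $W^{m,p}$ for $p\ge2$. It is also continuous from the norm $\|\cdot\|_*$ to $C^{g-2}$. {\bf So it is enough to approximate each $u_n$ by elements of $V_n$.}

We may first perturb $u$ slightly in $C^\infty$. Adding real bump functions, we can make any small Hermitian change of finitely many of the numbers
$$
C^\lambda_{ij}=C_{ij}(u(\cdot+\lambda)),\qquad\lambda\in\Lambda_0/\Lambda .
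$$

\begin{proof}[Proof of Theorem \ref{T2}]
Part b) follows from Lemma \ref{generic} and part b) of the Corollary. Density of the union in $C^\infty$ follows from b). By Proposition \ref{obs}, every AG field of genus $g$ has a point where $\det(M_{ij})_{1\le i,j\le g}=0$. So the constant field is not a limit in $C^{2g-2}$.

For a) put $d=[g/N]\ge1$, and consider the $Nd\le g$ linear equations
\begin{equation}\label{system}
\sum_{i<g}a_iC^\lambda_{ij}=-C^\lambda_{gj},\qquad\lambda\in\Lambda_0/\Lambda,\quad0\le j<d,
\end{equation}
for the unknowns $a_0,\dots,a_{g-1}$. The minor formed by the unknowns with $i<Nd$ is a polynomial in the Hermitian matrices $C^\lambda$. It is not identically zero. To see this, number the classes $\lambda_0,\dots,\lambda_{N-1}$. Put $C^{\lambda_r}_{rd+j,\,j}=C^{\lambda_r}_{j,\,rd+j}=1$ for $j<d$, and let all other entries vanish. The minor is then the determinant of the unit matrix.

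Hence, after a small perturbation of $u$, the system (\ref{system}) has a solution. By Lemma \ref{generic} we can move this solution slightly so that $P$ becomes $\cN$-generic. We then restore (\ref{system}) by a small change of the entries $C^\lambda_{gj}$ and $C^\lambda_{jg}$, $j<d$. The latter entries do not occur in (\ref{system}).

By (\ref{split}), every $u_n$ now satisfies (\ref{E}) for $j\le d-1$. The Corollary gives approximation of $u$ in $W^{g+d,p}$, and hence of $B$ in $W^{g+d-2,p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The matrix in (\ref{rank}) involves only derivatives of $B$ of order at most $m$, and the torus is compact. So for finite $m$ the fields satisfying (\ref{rank}) at some point form a $C^m$-closed set. By Proposition \ref{obs} this set contains $\cA_{g,1}$. This proves necessity.

Density in $W^{2g-2,p}$ is Theorem \ref{T2}a) with $N=1$. By the Sobolev embedding it gives density in $C^m$ for $m<2g-2$.

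Now let $2g-2\le m<\infty$, and put $J=m+2-g\ge g$. Here $\Lambda_0=\Lambda$ and $\cN=\{0\}$. After a translation we may assume that (\ref{rank}) holds at $0$. Let $C=(C_{ij}(u))_{0\le i,j\le J}$. By Remark 2 there is a nonzero row vector $b=(b_0,\dots,b_g,0,\dots,0)$ with $bC=0$.

By Lemma \ref{generic} there are vectors $\hat b$ of the same shape, arbitrarily close to $b$, such that $\hat b_g\ne0$ and $P=\sum_i(\hat b_i/\hat b_g)X^i$ is $\cN$-generic. Put
$$
\Pi=I-\hat b^*\hat b/|\hat b|^2 .
$$
The matrix $\Pi C\Pi$ is Hermitian and is annihilated by $\hat b$. It tends to $C$ as $\hat b\to b$, because $bC=0$ and $Cb^*=0$. Perturb $u$ so that $C$ is replaced by $\Pi C\Pi$. Then (\ref{E}) holds for $j\le J$. The Corollary gives approximation of $u$ in $C^{g+J}=C^{m+2}$, and hence of $B$ in $C^m$.

Finally, the $C^\infty$-closure is the intersection of the $C^m$-closures. The sets of points of the torus at which (\ref{rank}) holds are compact and decrease with $m$. They are all nonempty exactly when they have a common point. This proves the case $m=\infty$.
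\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Bochner--Fej\'er polynomials approximate $B$ together with any finite number of derivatives, and they have the same mean. So we may assume that $B=2\dd\bd(|z|^2+\phi)$, where $\phi$ is a real trigonometric polynomial with arbitrary frequencies. Replace $e^\phi$ by a long partial sum $u$ of the exponential series. Then $u$ is a real trigonometric polynomial with a positive lower bound, and it is close to $e^\phi$ in $C^g$ on the whole plane.

Take any lattice $\Lambda_0$ with cell area $\pi$. Let $\cN$ be the set of classes of the frequencies of $u$, and let $P$ be $\cN$-generic. Each exponential in $u$ lies in some $C_n^\infty$. By the Corollary it is approximated by elements of $V_n$ in the norm $\|\cdot\|_*$. The multipliers of $C^\infty_n$ have modulus one, so the approximation is uniform on the plane. We take real parts and apply Lemma \ref{AG}.
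\end{proof}

\section{Appendix: Division of theta functions}

For a polynomial $Q$ put $G^*_Q(R,S)=Q(\dd_S-R)\vt^*(S)$. This function obeys the law
\begin{equation}\label{law2}
H(R+\gamma,S+\bar\gamma)=\varepsilon(\gamma)\,e^{\gamma S+|\gamma|^2/2}H(R,S).
\end{equation}
The factor in (\ref{Flaw}) is the product of the factors in (\ref{law}) and (\ref{law2}).

\begin{lemma}\label{division}
Let $P_1,P_2$ be monic of degree $g$, with $P_1$ regular. Suppose that $G^*_{P_2}$ has only simple zeros on the curve $G_{P_1}=0$. Let $F$ be an entire function that satisfies (\ref{Flaw}) and (\ref{Fgrowth}) and vanishes at these zeros. Then
$$
F=G_{Q_1}G^*_{P_2}+G_{P_1}G^*_{Q_2}
$$
for some polynomials $Q_1,Q_2$.
\end{lemma}

\begin{proof}
{\it First division.} On the curve $G_{P_1}=0$ the quotient $H=F/G^*_{P_2}$ is holomorphic and obeys (\ref{law}). On the branch at infinity $R$ is bounded, and $H$ is a holomorphic function of $S$ for large $|S|$. By (\ref{lower}), for large $|S|$ outside small discs around the points of $\bar\Lambda_0$ we have
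$$
|G^*_{P_2}|\ge C^{-1}|S|^ge^{|S|^2/2}.
$$
By (\ref{Fgrowth}), $H$ grows polynomially outside these discs. The maximum principle extends the bound to the discs. Lemma \ref{curve}b) now gives $H=G_{Q_1}$ on the curve.

{\it Second division.} Since $P_1$ is regular, the function
$$
\tilde H=\bigl(F-G_{Q_1}G^*_{P_2}\bigr)/G_{P_1}
$$
is entire. It obeys (\ref{law2}). Fix $S$. By (\ref{upper}) and (\ref{Fgrowth}) the numerator is $O(|R|^{q'}e^{|R|^2/2})$, with an exponent $q'$ independent of $S$. By (\ref{lower}) the modulus of the denominator is at least $C^{-1}|R|^ge^{|R|^2/2}$ for large $|R|$ outside small discs around the points of $\Lambda_0$. The maximum principle and Liouville's theorem show that $\tilde H$ is a polynomial in $R$ of bounded degree. Its coefficients are entire in $S$.

Let $r$ be this degree and $h(S)$ the leading coefficient. By (\ref{law2}), $h$ transforms in the same way as $\vt^*$. So $h/\vt^*$ is an elliptic function with at most one simple pole per cell, and is therefore constant. The leading coefficient of $G^*_{X^r}$ is $(-1)^r\vt^*$. Subtracting a multiple of $G^*_{X^r}$ thus lowers the degree of $\tilde H$ and preserves (\ref{law2}). By induction $\tilde H=G^*_{Q_2}$.
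\end{proof}

\end{document}
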